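\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\E{\mathbb{E}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\e{\epsilon}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Quantitative strong regularity in finite groups]{Quantitative strong regularity for sets of bounded VC-dimension in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, with explicit bounds, the strong arithmetic regularity lemma for subsets of finite groups of bounded VC-dimension, in which the error on the regular translates is an arbitrary function of the complexity of the decomposition. Conant, Pillay and Terry obtained this result without bounds, and Terry and Wolf have pointed out that no quantitative proof was known even in $\F_p^n$. For a set of VC-dimension $d$ our bound involves $d+1$ iterations of the error function, and we show that linearly many iterations are necessary.
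\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Arithmetic regularity lemmas improve dramatically for sets that are tame in the sense of model theory. For stable sets this was shown by Terry and Wolf, first in $\F_p^n$ \cite{TW1} and then in all finite abelian groups \cite{TW2}, and Conant \cite{Conant} later obtained polynomial bounds in arbitrary finite groups. The present paper concerns the larger class of sets of bounded VC-dimension. Throughout, $G$ is a finite group, written additively when it is assumed to be abelian.

\begin{definition}[VC-dimension and good sets]
The \emph{VC-dimension} $\VC(A)$ of a set $A\subseteq G$ is the largest $k$ for which there are elements $x_1,\dots,x_k$ and $(g_S)_{S\subseteq\{1,\dots,k\}}$ of $G$ such that $g_Sx_i\in A$ if and only if $i\in S$. A set $T\subseteq G$ is \emph{$\eta$-good for $A$} if $|T\cap A|<\eta|T|$ or $|T\setminus A|<\eta|T|$.
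\end{definition}

The following theorem is due to Conant, Pillay and Terry \cite{CPT}; see \cite[Section 1.4]{TW3} for this formulation. We write $\N=\{0,1,2,\dots\}$.

\begin{theorem}[Strong arithmetic regularity in vector spaces]\label{thm:CPT}
For every prime $p$, every $d\geq1$ and $\e\in(0,1)$, and every non-decreasing $\psi:\N\to[0,\infty)$, there is $M$ with the following property. If $A\subseteq\F_p^n$ has $\VC(A)\leq d$, then there is a subspace $H$ of some codimension $m\leq M$ such that all but at most $\e p^m$ cosets of $H$ are $p^{-\psi(m)}$-good for $A$.
\end{theorem}

In particular, outside the exceptional cosets $A$ agrees with a union of cosets of $H$ up to an error of $p^{-\psi(m)}|G|$, which can be made far smaller than a single coset. The exceptional cosets themselves cannot be avoided \cite[Section 1.4]{TW3}.

When the error $p^{-\psi(m)}$ is replaced by a constant $\eta$, the result is well understood. Alon, Fox and Zhao \cite{AFZ} proved it with polynomial bounds in abelian groups of bounded exponent, Sisask \cite{Sisask} treated general finite abelian groups, and Conant and Terry \cite{CT} developed the approach of \cite{AFZ} in arbitrary groups. The underlying observation is that if every element of $H$ moves $A$ by at most $\delta|G|$, then all but a proportion $\delta/\eta$ of the cosets of $H$ are $\eta$-good. This says nothing when $\eta<\delta$. Since $H$ has to shrink as $\delta$ decreases, it does not allow $\eta$ to depend arbitrarily on the codimension.

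The proof of Theorem \ref{thm:CPT} instead passes to an ultraproduct and relies on generic compact domination, a theorem about definably amenable NIP groups going back to Chernikov and Simon \cite{CS,Simon}. It applies to all finite groups, with Bohr sets in place of subspaces, but gives no bound on $M$. Terry and Wolf \cite[Section 1.4]{TW3} record that a fully quantitative version of the results of \cite{CPT} is open for non-abelian groups, and that Theorem \ref{thm:CPT} has no quantitative proof even as it stands, in $\F_p^n$. We supply explicit bounds in both settings. Below, $f^{(j)}$ denotes the $j$-fold iterate of a function $f$.

\begin{theorem}[Main result]\label{thm:main}
There is an absolute constant $C$ such that Theorem \ref{thm:CPT} holds with $M=\Psi^{(d+1)}(0)$, where
\[\Psi(m):=\big\lceil Cd\,\big(\psi(m)\log p+d\log(2/\e)\big)\big\rceil.\]
\end{theorem}

The number of iterations does not depend on $\e$. Consequently, an error that is polynomially small in the index can be achieved with a polynomial index.

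\begin{corollary}[Polynomial strong regularity]\label{cor:poly}
Let $K\geq0$ and $\e\in(0,1)$, and suppose that $A\subseteq\F_p^n$ has $\VC(A)\leq d$. Then there is a subspace $H$ of index $N\leq(2/\e)^{O_{d,K,p}(1)}$ such that all but at most $\e N$ cosets of $H$ are $\e N^{-K}$-good for $A$.
\end{corollary}

The iteration in Theorem \ref{thm:main} is not an artefact of the proof.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $p$ be an odd prime, let $d\geq8$ and $0<\e<(pd)^{-2}$, and let $\psi$ be non-decreasing with $\psi(0)\geq9\log_p(pd)$. Then any $M$ for which Theorem \ref{thm:CPT} holds satisfies $M\geq\Phi^{(\lfloor d/8\rfloor)}(0)$, where $\Phi(m):=\lfloor\psi(m)/3\rfloor$.
\end{theorem}

For example, if $p$ is a fixed odd prime, $\e=(pd)^{-3}$ and $\psi(m)=2^m+9\log_p(pd)$, then the optimal $M$ is a tower of twos of height $\Theta(d)$.

The paper is arranged as follows. Section \ref{sec:back} collects the tools we need, and in Section \ref{sec:bohr} we show by a standard Fourier argument that the almost-periods of $A$ contain a Bohr set.

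The new argument is in Section \ref{sec:tree}, and it starts from the strategy of Terry and Wolf \cite{TW2}. They assume that regularity fails at a succession of scales, use each failure to branch, and use almost-periodicity to make each branching survive at the next scale. The result is a binary tree, which contradicts stability. Sets of bounded VC-dimension may contain such trees of any height, so we need a tree in which all nodes of a level are split by the \emph{same} group element. Two further obstacles are that regularity fails only on an $\e$-proportion of the group, and that one side of each split may be extremely sparse. We overcome them by growing the tree from the leaves towards the root, keeping track of the density of the set of possible roots. The use of a random translate to split many cells at once is also present in Simon's infinitary proof \cite{Simon}.

In Section \ref{sec:struc} we deduce Theorem \ref{thm:main} and its counterpart for general groups, and Section \ref{sec:lower} proves Theorem \ref{thm:lower}. To state the general result, say that $B\subseteq G$ is a \emph{Bohr set of complexity at most $r$} if it is closed under conjugation and has the form
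\[B=\{h\in H:|\chi(h)-1|\leq1\text{ for all }\chi\in K\},\]
where $H$ is a normal subgroup of index at most $(r+71)!$ and $K$ is a set of at most $r$ homomorphisms from $H$ to the unit circle. Put $N(r):=6^r(r+71)!$.

\begin{theorem}[Main result: general finite groups]\label{thm:general}
There is an absolute constant $C$ such that the following holds. Let $d\geq1$ and $\e\in(0,1)$, let $\gamma:\N\to(0,1]$ be non-increasing, and put
\[\Gamma(x):=\big\lceil\big((2/\e)^d/\gamma(x)\big)^{Cd}\big\rceil.\]
Suppose that $G$ is a finite group and that $A\subseteq G$ has $\VC(A)\leq d$. Then there are $r\leq\Gamma^{(d+1)}(1)$, a Bohr set $B$ of complexity at most $r$, and a set $Z\subseteq G$ with $|Z|\leq\e|G|$, such that
\begin{enumerate}[(i)]
\item $gB$ is $\gamma(r)$-good for $A$ for every $g\notin Z$;
\item some union $Y$ of at most $N(r)$ translates of $B$ has $|(A\triangle Y)\setminus Z|\leq N(r)\gamma(r)|B|$.
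\end{enumerate}
\end{theorem}

Since $\gamma$ is arbitrary, the factor $N(r)$ in the error term can be absorbed into it. Theorem \ref{thm:general} thus makes the structure and regularity statements of \cite{CPT} effective. We do not address the definability of the sets involved.

\section{Combinatorial and analytic background}\label{sec:back}

Until the end of Section \ref{sec:struc}, $A\subseteq G$ satisfies $\VC(A)\leq d$, where $d\geq1$. We write $\mu(T):=|T|/|G|$. Logarithms are natural unless a base is shown, and implied constants without subscripts are absolute and effective. Define
\[\dist(g,g'):=\mu\{x\in G:1_A(gx)\neq1_A(g'x)\}\quad\text{and}\quad\Stab(\delta):=\{t\in G:\mu(tA\triangle A)\leq\delta\}.\]
Then $\dist$ is a pseudometric, and diameters will always refer to it. We have $\dist(g,tg)=\mu(tA\triangle A)$. The set $\Stab(\delta)$ is symmetric, and $\Stab(\delta)\Stab(\delta')\subseteq\Stab(\delta+\delta')$.

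By Haussler's packing lemma \cite{Haussler}, for $\delta\in(0,1]$ a set of elements at mutual distance greater than $\delta$ has size at most $(30/\delta)^d$. The translates $\Stab(\delta)g$, with $g$ in a maximal such set, cover $G$. Hence, as observed in \cite{AFZ},
\begin{equation}\label{eq:stab}
\mu(\Stab(\delta))\geq(\delta/30)^d.
\end{equation}

We measure the failure of regularity by means of the following set.

\begin{definition}[$\eta$-boundary]
For non-empty $B\subseteq G$ and $y\in G$, let $B_y:=\{b\in B:1_A(by)\neq1_A(y)\}$. For $\eta>0$, put $\partial_\eta(B):=\{y\in G:|B_y|\geq\eta|B|\}$.
\end{definition}

If $y\notin\partial_\eta(B)$, then $By$ is $\eta$-good for $A$. In particular, when $B$ is a subgroup, every coset $By$ that is not $\eta$-good lies entirely inside $\partial_\eta(B)$.

When $B$ is not a subgroup we need a substitute for the partition into cosets. Given $X\subseteq G$, let $\cP_X$ be the partition of $G$ in which $g$ and $g'$ share a cell if and only if $1_A(gx)=1_A(g'x)$ for all $x\in X$. For any partition $\cP$, the cell containing $g$ is denoted by $\cP(g)$.

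\begin{lemma}[Almost invariant partitions]\label{lem:net}
There is an absolute constant $C_0$ such that the following hold.
\begin{enumerate}[(i)]
\item For every $\lambda\in(0,1]$ there is $X\subseteq G$ with $|X|\leq C_0d\lambda^{-2}$ such that every cell of $\cP_X$ has diameter at most $\lambda$.
\item If $X\subseteq G$ and $b\in\Stab(\delta)$, then $\mu\{g:\cP_X(bg)\neq\cP_X(g)\}\leq\delta|X|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Sauer--Shelah lemma, the family of sets $g^{-1}A\triangle g'^{-1}A$ has VC-dimension $O(d)$. The $\e$-net theorem \cite{HW} (see also \cite[Chapter 10]{Matousek}) provides a set $X$ of size $O(d\lambda^{-1}\log(2/\lambda))$ meeting every member of this family of measure greater than $\lambda$. This proves (i). For (ii), fix $x\in X$. If $g$ is uniformly distributed then so is $gx$, and hence $1_A(bgx)\neq1_A(gx)$ with probability at most $\delta$. Now sum over $x$.
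\end{proof}

Let $\widehat G$ be a complete set of inequivalent irreducible unitary representations of $G$, let $d_\pi$ be the dimension of $\pi\in\widehat G$, and let $\|\cdot\|$ denote the operator norm. For $f:G\to\C$ put $\widehat f(\pi):=\E_xf(x)\pi(x)$. This transform takes the convolution $f*f'(x):=\E_yf(y)f'(y^{-1}x)$ to the product $\widehat f(\pi)\widehat{f'}(\pi)$, and
\[f(x)=\sum_\pi d_\pi\tr\big(\widehat f(\pi)\pi(x)^*\big),\qquad\E_x|f(x)|^2=\sum_\pi d_\pi\tr\big(\widehat f(\pi)\widehat f(\pi)^*\big).\]

Finally, we quote two well-known results. Chang's theorem \cite{Chang} states that if $G$ is abelian and $S\subseteq G$ has density $\sigma>0$, then there is a set $\Lambda$ of $O(\log(2/\sigma))$ characters such that every character $\chi$ with $|\widehat{1_S}(\chi)|\geq\sigma/2$ is a product of elements of $\Lambda$ with exponents in $\{-1,0,1\}$. Jordan's theorem, with the bound of Collins \cite{Collins}, states that for $r\geq71$ every finite subgroup of $\mathrm{GL}_r(\C)$ has an abelian normal subgroup of index at most $(r+1)!$. The bound $(r+71)!$ is therefore valid for all $r\geq1$.

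\section{Stabilisers contain Bohr sets}\label{sec:bohr}

The next proposition is Bogolyubov's argument, applied to a high convolution power as in \cite{Sisask} and \cite[Section 3]{TW2}. We claim no originality for it, and include a proof because we need explicit bounds in arbitrary groups.

\begin{proposition}[Almost-periods contain a Bohr set]\label{prop:bohr}
Let $\delta\in(0,1)$ and $L:=d\log(2d/\delta)$. There is $\Delta\subseteq\widehat G$ with $\sum_{\pi\in\Delta}d_\pi\leq e^{O(L)}$ such that
\[\{g\in G:\|\pi(g)-I\|\leq1\text{ for all }\pi\in\Delta\}\subseteq\Stab(\delta).\]
If $G$ is abelian, then there is a set $\Lambda$ of $O(L)$ characters such that every element of $\Delta$ is a product of elements of $\Lambda$ with exponents in $\{-1,0,1\}$.
\end{proposition}

\begin{proof}
Let $k:=\lceil C'L\rceil$, where the absolute constant $C'$ is large enough that $4^{k-1}>(60k/\delta)^d$. Put $S:=\Stab(\delta/2k)$ and $\sigma:=\mu(S)$. By \eqref{eq:stab} we have $\sigma^{-1}<4^{k-1}=e^{O(L)}$.

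Let $f:=1_S/\sigma$. As $S$ is symmetric, each matrix $M_\pi:=\widehat f(\pi)$ is Hermitian, and $\sum_\pi d_\pi\tr M_\pi^2=\sigma^{-1}$. Hence $\Delta:=\{\pi:\|M_\pi\|>1/2\}$ satisfies $\sum_{\pi\in\Delta}d_\pi\leq4\sigma^{-1}$. The statement about abelian groups follows from Chang's theorem.

Suppose that $\|\pi(g)-I\|\leq1$ for all $\pi\in\Delta$. The value at $g$ of the $2k$-fold convolution of $f$ is
\[\sum_\pi d_\pi\tr\big(M_\pi^{2k}\pi(g)^*\big).\]
The trivial representation contributes $1$. Every other term with $\pi\in\Delta$ has non-negative real part, since $M_\pi^{2k}$ is positive semidefinite and $\operatorname{Re}\langle\pi(g)^*v,v\rangle\geq0$ for all $v$. The remaining terms have total absolute value at most
\[\sum_{\pi\notin\Delta}d_\pi\tr M_\pi^{2k}\leq4^{1-k}\sigma^{-1}<1.\]
The convolution is therefore non-zero at $g$, so $g\in S^{2k}\subseteq\Stab(\delta)$.
\end{proof}

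\section{Shattering a set when strong regularity fails}\label{sec:tree}

All our upper bounds come from the following statement, which says that among any $d+1$ well-separated scales there is one at which $A$ is strongly regular. The sets $B_j$ need not have any algebraic structure, and no lower bound is imposed on $\eta_j$ in terms of $B_j$.

\begin{theorem}[There are at most $d$ irregular scales]\label{thm:scales}
There is an absolute constant $C_1$ such that the following holds. Let $\e\in(0,1)$ and $\kappa:=(\e/2)^{C_1d}$, and let $1=\eta_0\geq\eta_1\geq\dots\geq\eta_{d+1}>0$. Suppose that $B_1,\dots,B_{d+1}$ are non-empty sets with
\[B_j\subseteq\Stab(\kappa\eta_{j-1}^2)\qquad(1\leq j\leq d+1).\]
Then $\mu(\partial_{\eta_j}(B_j))\leq\e$ for some $j$.
\end{theorem}

Say that $P\subseteq G$ \emph{shatters} a tuple $\bar x=(x_1,\dots,x_k)$ if every element of $\{0,1\}^k$ has the form $(1_A(wx_1),\dots,1_A(wx_k))$ for some $w\in P$. No set shatters a tuple of length $d+1$, and every non-empty set shatters the empty tuple. For a partition $\cP$ of $G$, let $E(\cP,\bar x)$ be the union of those cells of $\cP$ that shatter $\bar x$.

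One may think of the cells in $E(\cP,\bar x)$ as the roots of trees of height $k$. The next proposition joins such trees in pairs, using one new element for all the pairs.

\begin{proposition}[Adding a level to the tree]\label{prop:step}
Let $\e,\eta,\alpha\in(0,1]$. Let $\cP$ and $\cQ$ be partitions of $G$ whose cells have diameter at most $\lambda$ and $\lambda'$ respectively, with $\cQ$ refining $\cP$ and
\begin{equation}\label{eq:params}
2^d\lambda'\leq\eta\e\alpha/8,\qquad\lambda+2^d\lambda'\leq\e\alpha^2/64.
\end{equation}
Let $B$ be a non-empty set with $\mu(\partial_\eta(B))\geq\e$ and
\begin{equation}\label{eq:invariant}
\mu\{g:\cP(bg)\neq\cP(g)\}\leq\alpha/8\quad\text{for every }b\in B.
\end{equation}
Suppose that $\bar x$ is a tuple of length at most $d$ with $\beta:=\mu(E(\cQ,\bar x))\geq\alpha$. Then there is $x\in G$ such that $\mu\big(E(\cP,(x,\bar x))\big)\geq\e\beta/2$.
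\end{proposition}

We first show how this implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:scales} assuming Proposition \ref{prop:step}]
Suppose towards a contradiction that $\mu(\partial_{\eta_j}(B_j))>\e$ for all $j$. Put
\[\alpha:=(\e/2)^d,\qquad\lambda_0:=2^{-d-7}\e\alpha^2,\qquad\lambda_j:=\lambda_0\eta_{j-1}\quad(1\leq j\leq d+1).\]
Let $X_j$ be the union of the sets given by Lemma \ref{lem:net}(i) for $\lambda_1,\dots,\lambda_j$, and let $\cP_j:=\cP_{X_j}$. Let $\cP_{d+2}$ be the partition into singletons, and put $\lambda_{d+2}:=0$. Then $\cP_{j+1}$ refines $\cP_j$, and the cells of $\cP_j$ have diameter at most $\lambda_j$.

Fix $1\leq j\leq d+1$. We check the hypotheses of Proposition \ref{prop:step} for $\cP=\cP_j$, $\cQ=\cP_{j+1}$, $B=B_j$ and $\eta=\eta_j$. Since $\lambda_j\leq\lambda_0$ and $\lambda_{j+1}\leq\lambda_0\eta_j$, we have
\[2^d\lambda_{j+1}\leq2^{-7}\eta_j\e\alpha^2\quad\text{and}\quad\lambda_j+2^d\lambda_{j+1}\leq2^{d+1}\lambda_0=\e\alpha^2/64,\]
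which gives \eqref{eq:params}. Moreover $|X_j|\leq2C_0d^2\lambda_j^{-2}$. By Lemma \ref{lem:net}(ii), the left-hand side of \eqref{eq:invariant} is therefore at most
\[\kappa\eta_{j-1}^2|X_j|\leq2C_0d^2\lambda_0^{-2}\kappa.\]
As $\lambda_0\geq(\e/2)^{O(d)}$, this is at most $\alpha/8$ provided that $C_1$ is large enough.

We now choose $x_{d+1},x_d,\dots,x_1$, in that order, so that
\begin{equation}\label{eq:induction}
\mu\big(E(\cP_j,(x_j,\dots,x_{d+1}))\big)\geq(\e/2)^{d+2-j}.
\end{equation}
For $j=d+2$ the tuple is empty and both sides equal $1$. If \eqref{eq:induction} holds for $j+1$, where $j\geq1$, then its right-hand side is at least $\alpha$, and Proposition \ref{prop:step} supplies $x_j$. For $j=1$ we conclude that some cell of $\cP_1$ shatters $(x_1,\dots,x_{d+1})$, contradicting $\VC(A)\leq d$.
\end{proof}

It remains to prove the proposition. We shall find the sparse side of each split by sampling from it directly. The other side will come for free, because it occupies almost the whole cell.

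\begin{proof}[Proof of Proposition \ref{prop:step}]
Write $E:=E(\cQ,\bar x)$ and $\partial:=\partial_\eta(B)$. For each cell $Q\subseteq E$ of $\cQ$, fix a set $W(Q)\subseteq Q$ of size at most $2^d$ that shatters $\bar x$. Call a pair $(u,x)\in G^2$ \emph{unsteady} if $u\in E$ and $1_A(wx)\neq1_A(ux)$ for some $w\in W(\cQ(u))$, and \emph{steady} otherwise. The bound on the diameter of $\cQ(u)$ shows that
\begin{equation}\label{eq:unsteady}
\mu\{x:(u,x)\text{ is unsteady}\}\leq2^d\lambda'\quad\text{for every }u\in G.
\end{equation}
We shall use the following criterion.
\begin{quote}
$(\ast)$ If a cell $P$ of $\cP$ contains $g_0,g_1\in E$ such that $(g_0,x)$ and $(g_1,x)$ are steady and $1_A(g_0x)\neq1_A(g_1x)$, then $P$ shatters $(x,\bar x)$.
\end{quote}
Indeed, the sets $W(\cQ(g_0))$ and $W(\cQ(g_1))$ lie in $P$, each of them shatters $\bar x$, and the function $w\mapsto1_A(wx)$ is identically $0$ on one and identically $1$ on the other.

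Choose $y$ uniformly from $\partial$, then $b$ uniformly from $B_y$, and independently choose $g$ uniformly from $G$. Set
\[x:=g^{-1}y\qquad\text{and}\qquad g_1:=bg.\]
Since $gx=y$ and $g_1x=by$, we always have $1_A(g_1x)\neq1_A(gx)$. We record three facts about these random variables.
\begin{enumerate}[(a)]
\item Conditional on $(y,b)$, each of $g$ and $g_1$ is uniform on $G$.
\item The pair $(g,x)$ is uniform on $\{(g,x):gx\in\partial\}$. Its law is therefore at most $1/\e$ times the uniform measure on $G^2$.
\item The law of $(g_1,x)$ is at most $1/(\e\eta)$ times the uniform measure on $G^2$.
\end{enumerate}
To see (c), note that the law of $(y,b,g)$ is at most $1/(\e\eta)$ times the uniform measure on $G\times B\times G$, because $\mu(\partial)\geq\e$ and $|B_y|\geq\eta|B|$ for $y\in\partial$. Furthermore, for each $b$ the map $(y,g)\mapsto(bg,g^{-1}y)$ is a bijection of $G^2$.

Call a cell $P$ of $\cP$ \emph{heavy} if $|E\cap P|>\alpha|P|/8$. The part of $E$ lying outside the heavy cells has measure at most $\alpha/8$, so by (a),
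\begin{equation}\label{eq:heavy}
\Pr\big[g_1\in E\text{ and }\cP(g_1)\text{ is heavy}\big]\geq\beta-\alpha/8.
\end{equation}
We now exclude three events, each of probability at most $\alpha/8$.

The first is that $\cP(g_1)\neq\cP(g)$. Its probability is at most $\alpha/8$ by (a) and \eqref{eq:invariant}.

The second is that $(g_1,x)$ is unsteady. By (c), \eqref{eq:unsteady} and \eqref{eq:params}, its probability is at most $2^d\lambda'/(\e\eta)\leq\alpha/8$.

For the third, let $F(g,x)$ be the proportion of those $u\in\cP(g)$ for which $(u,x)$ is unsteady or $1_A(ux)\neq1_A(gx)$. For each fixed $g$, the average of $F(g,x)$ over all $x\in G$ is at most $2^d\lambda'+\lambda$. The third event is that $F(g,x)>\alpha/8$. By (b), Markov's inequality and \eqref{eq:params}, its probability is at most $8(\lambda+2^d\lambda')/(\e\alpha)\leq\alpha/8$.

Thus, with probability at least $\beta-\alpha/2\geq\beta/2$, the event in \eqref{eq:heavy} occurs and none of these three does. In that case $P:=\cP(g)$ is heavy, $g_1\in E\cap P$, and $(g_1,x)$ is steady. As $P$ is heavy and $F(g,x)\leq\alpha/8$, there is also $g_0\in E\cap P$ such that $(g_0,x)$ is steady and $1_A(g_0x)=1_A(gx)\neq1_A(g_1x)$. By $(\ast)$, the cell $\cP(g)$ shatters $(x,\bar x)$.

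In view of (b), the pairs $(g,x)$ with $g\in E(\cP,(x,\bar x))$ make up a proportion at least $\mu(\partial)\beta/2\geq\e\beta/2$ of $G^2$. Averaging over $x$ completes the proof.
\end{proof}

\section{Structural consequences}\label{sec:struc}

We now apply Theorem \ref{thm:scales} to the sets supplied by Proposition \ref{prop:bohr}. Note that for $\delta=\kappa\eta^2$, with $\eta\in(0,1]$, the parameter $L$ in that proposition satisfies
\begin{equation}\label{eq:L}
L=O\big(d\log(1/\eta)+d^2\log(2/\e)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m_j:=\Psi^{(j)}(0)$, which is a non-decreasing sequence. Put $\eta_0:=1$ and $\eta_j:=p^{-\psi(m_j)}$ for $1\leq j\leq d+1$. Apply Proposition \ref{prop:bohr} with $\delta=\kappa\eta_{j-1}^2$, and let $H_j$ be the common kernel of the characters in $\Lambda$. Every character in $\Delta$ is trivial on $H_j$, so $H_j\subseteq\Stab(\kappa\eta_{j-1}^2)$. By \eqref{eq:L}, if $C$ is large enough then the codimension of $H_j$ is at most $\Psi(m_{j-1})=m_j$.

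Theorem \ref{thm:scales} gives $j$ with $\mu(\partial_{\eta_j}(H_j))\leq\e$. Hence all but at most an $\e$-proportion of the cosets of $H_j$ are $\eta_j$-good. The codimension $m$ of $H_j$ satisfies $m\leq m_j\leq m_{d+1}$, and so $\eta_j\leq p^{-\psi(m)}$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
Take $\psi(m):=Km+\log_p(1/\e)$. Then $\Psi(m)=O_{d,K,p}(m+\log(2/\e))$, and therefore $\Psi^{(d+1)}(0)=O_{d,K,p}(\log(2/\e))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $r_j:=\Gamma^{(j)}(1)$, and put $\eta_0:=1$ and $\eta_j:=\gamma(r_j)$ for $1\leq j\leq d+1$. Apply Proposition \ref{prop:bohr} with $\delta=\kappa\eta_{j-1}^2$, and let $\pi_j$ be the direct sum of the representations in $\Delta$. By \eqref{eq:L}, its dimension is at most $r_j$ if $C$ is large enough. Jordan's theorem gives a normal subgroup $H_j$ of $G$, of index at most $(r_j+71)!$, such that $\pi_j(H_j)$ is abelian. The set
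\[B_j:=\{h\in H_j:\|\pi_j(h)-I\|\leq1\}\]
is closed under conjugation and contained in $\Stab(\kappa\eta_{j-1}^2)$. Diagonalising $\pi_j(H_j)$ shows that it is a Bohr set of complexity at most $r_j$.

Let $j$ be given by Theorem \ref{thm:scales}, and put $r:=r_j$, $H:=H_j$, $B:=B_j$ and $Z:=\partial_{\gamma(r)}(B)$. Then $|Z|\leq\e|G|$, and (i) holds because $gB=Bg$.

For (ii), divide the unit circle into six arcs of equal length. Partition each coset $Hg_0$ by sorting its elements $hg_0$ according to the arcs containing the values $\chi(h)$, where $\chi$ runs over the homomorphisms defining $B$. This divides $G$ into at most $N(r)$ parts, and each part is contained in $Bg$ for any of its elements $g$. From every part not contained in $Z$, select one element outside $Z$. The translates $Bg$ of the selected elements cover $G\setminus Z$. Let $Y$ be the union of those with $g\in A$. Every point of $(A\triangle Y)\setminus Z$ then has the form $bg$, where $g$ is selected and $1_A(bg)\neq1_A(g)$. Each selected $g$ accounts for fewer than $\gamma(r)|B|$ such points, which proves (ii).
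\end{proof}

If $G$ has exponent at most $q$, then $|\pi_j(H_j)|\leq q^{r_j}$. Taking $B_j:=\ker\pi_j$ in this proof, we see that (i) then holds with $B$ a normal subgroup of index at most $q^r(r+71)!$.

In abelian groups the bounds are better than those of Theorem \ref{thm:general}.

\begin{corollary}[Strong regularity in finite abelian groups]
Let $G$ be abelian, and let $\e$ and $\gamma$ be as in Theorem \ref{thm:general}. Put $R(x):=\lceil Cd(\log(1/\gamma(x))+d\log(2/\e))\rceil$, where $C$ is a suitable absolute constant. Then there are $1\leq r\leq R^{(d+1)}(1)$ and a set $K$ of at most $r$ characters such that, for
\[B:=\{x\in G:|\chi(x)-1|\leq1/r\text{ for all }\chi\in K\},\]
the translate $B+g$ is $\gamma(r)$-good for $A$ for all but at most $\e|G|$ elements $g$.
\end{corollary}

\begin{proof}
Put $r_j:=R^{(j)}(1)$, $\eta_0:=1$ and $\eta_j:=\gamma(r_j)$. For $\delta=\kappa\eta_{j-1}^2$, the set $\Lambda$ in Proposition \ref{prop:bohr} has size at most $r_j$, by \eqref{eq:L}. Let $B_j$ consist of those $x$ with $|\chi(x)-1|\leq1/r_j$ for all $\chi\in\Lambda$. By the triangle inequality, $|\chi(x)-1|\leq1$ for all $x\in B_j$ and $\chi\in\Delta$. Thus $B_j\subseteq\Stab(\kappa\eta_{j-1}^2)$, and Theorem \ref{thm:scales} applies.
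\end{proof}

\section{The iteration is necessary}\label{sec:lower}

To prove Theorem \ref{thm:lower} we place sparse, well-distributed sets of very different densities in separate regions of the group. For a power $q$ of the odd prime $p$, let
\[S(q):=\{(u,u^2):u\in\F_q\}\subseteq\F_q^2,\]
and regard $\F_q^2$ as a vector space over $\F_p$. Every non-zero element of $\F_q^2$ has at most one representation as a difference of two elements of $S(q)$. In other words, $S(q)$ is a Sidon set.

\begin{lemma}[Properties of the parabola]\label{lem:parabola}
Let $q=p^{2k}$ with $k\geq1$.
\begin{enumerate}[(i)]
\item The translates of $S(q)$ cut out at most $(1+s)^2$ subsets of any set of at most $s$ points.
\item On any affine subspace of $\F_q^2$ of codimension less than $k$, both $S(q)$ and its complement have density at least $1/(2q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two distinct points lie in at most one translate of $S(q)$, so the number of subsets in (i) is at most $1+s+\binom s2$. For (ii), the standard evaluation of Gauss sums shows that every non-trivial character has sum at most $\sqrt q$ in absolute value over $S(q)$. Expanding the indicator function of an affine subspace of codimension $m<k$ into characters, we find that the density of $S(q)$ on it differs from $1/q$ by at most $p^mq^{-3/2}\leq1/(3q)$.
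\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $D:=\lfloor d/8\rfloor$ and $m_i:=\Phi^{(i)}(0)$, so that $0=m_0<m_1\leq\dots\leq m_D$. Let $q_0$ be the least power of $p$ exceeding $D$, and let $q_i:=p^{2m_i}$ for $1\leq i\leq D$. Put $G_i:=\F_{q_i}^2$ and $G:=G_0\times\dots\times G_D$, and note that $|G_0|\leq(pd)^2$. Choose distinct $a_1,\dots,a_D\in S(q_0)$, and define
\[R_i:=\{x\in G:x_0=a_i\},\qquad A:=\bigcup_{i=1}^D\{x\in R_i:x_i\in S(q_i)\}.\]

We first show that $\VC(A)<8D$. Suppose that $X\subseteq G$ has size $8D$ and that each of its subsets has the form $T_g:=\{x\in X:x+g\in A\}$. After translating $X$ we may assume that $X\subseteq A$, so that the sets $X_i:=X\cap R_i$ partition $X$.

If $g_0=0$, then $T_g\cap X_i=\{x\in X_i:x_i+g_i\in S(q_i)\}$ for each $i$. By Lemma \ref{lem:parabola}(i) and the inequality of arithmetic and geometric means, such $g$ give rise to at most $\prod_i(1+|X_i|)^2\leq81^D$ sets $T_g$.

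If $g_0\neq0$, then by the Sidon property there is at most one pair $(i,j)$ with $a_i+g_0=a_j$, and necessarily $i\neq j$. Hence $T_g$ is empty or equal to $\{x\in X_i:x_j+g_j\in S(q_j)\}$. This gives at most $D^2(1+8D)^2\leq81^D$ further sets. As $2\cdot81^D<2^{8D}$, we have a contradiction.

Now let $H$ be any subspace of codimension $m<m_D$, and choose $i$ with $m_{i-1}\leq m<m_i$. Let $T$ be a coset of $H$ that meets $R_i$. Then $|T\cap R_i|\geq|T|/|G_0|$. Regarding $G_i$ as a coordinate subspace of $G$, the set $T\cap R_i$ is a union of cosets of $H\cap G_i$. The $i$th coordinate identifies each of these with an affine subspace of $G_i$ of codimension at most $m$, and identifies the part of $A$ in it with the part of $S(q_i)$ in that subspace. By Lemma \ref{lem:parabola}(ii), both $A$ and its complement have density at least
\[\frac1{2q_i|G_0|}\geq p^{-2m_i-3\log_p(pd)}\geq p^{-\psi(m_{i-1})}\geq p^{-\psi(m)}\]
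on $T$. Here we used that $2m_i\leq\frac23\psi(m_{i-1})$ and $3\log_p(pd)\leq\frac13\psi(0)$.

Thus no coset meeting $R_i$ is $p^{-\psi(m)}$-good for $A$. These cosets cover $R_i$, so they make up a proportion at least $1/|G_0|>\e$ of all cosets of $H$. It follows that $M\geq m_D$.
\end{proof}

\end{document}
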